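\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Why is the stopping boundary of a win-martingale smooth?]{Why is the stopping boundary of a win-martingale smooth?\\
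{\tiny A short proof by coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell and Engelund recently determined when to stop observing a diffusion win-martingale under a running cost that varies in time. On finite and infinite horizons, they showed that the optimal rule is the first exit from the region between two $C^1$ curves, that the value function is $C^1$, and that an integral equation identifies the curves uniquely.

We give a short proof of these results. One coupling estimate shows that the value function minus the terminal cost is monotone along a cone of space-time directions, which yields both a Lipschitz boundary and smooth fit in time. A direct computation with the heat kernel then shows that the boundary is $C^1$. The proof does not differentiate the stochastic flow and quotes no free-boundary regularity theorem. It also dispenses with two of the original hypotheses.
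\end{abstract}

\maketitle

\section{Introduction}

An observer who follows the odds of a binary event, and pays for the time spent watching, has to choose a moment at which to call the result. The conditional probability of the event is a martingale in the unit interval, known as a win-martingale. One expects the best rule to be to wait until this probability crosses one of two thresholds. When the price of time fluctuates, the thresholds move back and forth, and arguments for their regularity that rely on monotonicity in time are unavailable.

Campbell and Engelund \cite{CE} solved this problem for a class of diffusions that, after a deterministic time change, contains Aldous' ``most exciting game,'' the Bass martingale, and the posterior of binary sequential testing. Their main results \cite[Section 4]{CE} describe the continuation region, give $C^1$ regularity of the value function and of the boundary, and characterize the boundary by an integral equation.

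Their proof, which is the only one we know, has many stages. Concavity of the value function comes from a change of measure and a Bermudan approximation. Derivatives of the value function are then represented through the stochastic flow, with auxiliary stopping problems supplying the necessary bounds. The level-set method of De Angelis and Stabile \cite{DS} gives a Lipschitz boundary, the theory of De Angelis and Peskir \cite{DP} gives smooth fit, and the parabolic Hopf lemma gives nondegeneracy. Differentiability of the boundary is obtained by invoking the main theorem of De Angelis and Lamberton \cite{DL}, whose proof uses Pitman's theorem and fine estimates for Bessel processes. Several stages need a further argument to reach the infinite horizon.

Our proof compares values at two starting points directly. Let $W$ be the value function minus the terminal cost. Start one copy of the diffusion at $(t,x)$ and another, with the same noise, at a nearby point $(s,y)$ with $y>x>1/2$. Run both until the second should stop, or until the pair leaves a small window, and call this time $\theta$. The second copy accrues an extra cost of order $(y-x)\E[\theta]$. The shift in time can offset at most a multiple of $|s-t|$ times the sum of $\E[\theta]$ and the probability of leaving the window. By Chebyshev's inequality, that probability is itself at most a multiple of $\E[\theta]$. All terms thus carry the same factor, and
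\begin{equation}\label{eq:intro}
W(s,y)\ge W(t,x)\qquad\text{whenever}\quad y-x\ge M|s-t|,
\end{equation}
for a suitable local constant $M$. The argument is the same for finite and infinite horizons.

Several ingredients have a history. Cones of monotonicity such as \eqref{eq:intro} are the classical route to Lipschitz free boundaries, and our use of Chebyshev's inequality is akin to the quadratic barriers of that theory; see Caffarelli \cite{Caf} and \cite{PSU}. Related estimates appear in Soner and Shreve \cite{SS} and, recently, in Jeon, Kim, and Oh \cite{JKO}. The closest probabilistic precedent is \cite{DS}, adapted in \cite{CE,Ano}. Both \cite{DS} and \cite{CE} bound the probability of reaching a fixed time by an expected stopping time, within formulas for the derivatives. We apply such a bound to every way of leaving the window, including a collapse of the gap between the two copies, and this makes the formulas unnecessary. Deducing a bound on the second spatial derivative from Lipschitz continuity in time follows an idea of Jaillet, Lamberton, and Lapeyre \cite{JLL}. Our last regularity step is a local form of the heat-potential method for the Stefan problem \cite[Chapter 8]{Fr}, \cite{Can}, used for the American put in \cite{GO,CC}. The uniqueness argument is that of Peskir \cite{Pes}. There, and in the preliminaries, we stay close to \cite{CE}.

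The contribution of this paper is therefore a proof. It covers all five statements of \cite[Section 4]{CE}, and uses only standard stochastic calculus and the three textbook facts stated in Section \ref{sec:tools}. As a by-product, we do not need the derivative of the flow to be a martingale, nor do we need either a Lipschitz terminal cost or a running cost bounded away from zero.

Section \ref{sec:setup} sets up the problem and Section \ref{sec:main} states the results. Section \ref{sec:regularity} proves the structure and regularity statements, and Section \ref{sec:integral} treats the integral equation. Section \ref{sec:example} gives an example that the weaker hypotheses admit, and Section \ref{sec:conclusion} contains closing remarks.

\section{Setup and Preliminary Analysis}\label{sec:setup}

We first fix the notation and hypotheses. We then list the facts taken from the literature and establish continuity and dynamic programming.

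\subsection{Problem formulation}

Let $B$ be a standard Brownian motion. Stopping times refer to its augmented natural filtration and may be infinite. For $x\in(0,1)$, let $X^x$ solve
\begin{equation}\label{eq:sde}
dX^x_u=\sigma(X^x_u)\,dB_u,\qquad X^x_0=x,
\end{equation}
and write $\cL=\frac12\sigma^2(x)\partial_{xx}$. We fix a horizon $T\in(0,\infty]$ and omit it from the notation. Given a running cost $c$ and a terminal cost $g$, the value function is
\begin{equation}\label{eq:V}
V(t,x):=\inf_{\tau\le T-t}\E\left[\int_0^\tau c(t+u)\,du+g(X^x_\tau)\right].
\end{equation}
Stopping times of infinite expected cost do not affect the infimum. We split $\cS:=[0,T)\times(0,1)$ into the continuation region $\cC:=\{V<g\}$ and the stopping region $\cD:=\{V=g\}$, and set
\[
\tau^*(t,x):=\inf\{u\in[0,T-t):(t+u,X^x_u)\in\cD\}\wedge(T-t).
\]

\subsection{Assumptions}

The following conditions are in force throughout.

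\begin{assumption}\label{asmp}
The data $(\sigma,c,g)$ have these properties.
\begin{enumerate}[label=(\roman*)]
\item $\sigma\in C([0,1])\cap C^2((0,1))$ is positive on $(0,1)$, vanishes at $0$ and $1$, and
\begin{equation}\label{eq:feller}
\int_{1/2}^x\int_{1/2}^y\frac{dz\,dy}{\sigma^2(z)}\to\infty\qquad\text{as }x\to1.
\end{equation}
\item $c\in C^1([0,\infty))$ is positive and $|c'|\le Kc$ for a constant $K>0$.
\item $g\in C([0,1])\cap C^3((0,1))$ is concave, positive on $(0,1)$, and vanishes at $0$ and $1$.
\item $\sigma$ and $g$ are symmetric about $1/2$, and $(\cL g)'>0$ on $(1/2,1)$.
\item $c(t)<\Lambda:=-\cL g(1/2)$ for every $t\ge0$.
\end{enumerate}
\end{assumption}

This is \cite[Assumption B]{CE} without its parts (iii) and (v). We work mostly with
\[
W(t,x):=V(t,x)-g(x),\qquad H(t,x):=c(t)+\cL g(x).
\]
Note that $-g\le W\le0$, $-\Lambda\le\cL g\le0$, $|H|\le\Lambda$, and $|c'|\le K\Lambda$.

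Setting $c(t):=c(0)\exp(tc'(0)/c(0))$ on a short interval to the left of $0$ preserves (ii) and (v), and does not change $V$ for $t\ge0$. In the proofs we may therefore treat $t=0$ as an interior time, and we do so without further comment.

\subsection{Standard tools}\label{sec:tools}

Equation \eqref{eq:sde} has a pathwise unique strong solution. It is strong Markov, and by Feller's test it stays in $(0,1)$; see \cite[Chapter 5]{KS}. Uniqueness gives $X^x\le X^y$ for $x\le y$. Since $X^x$ is a bounded martingale, it converges and has finite total quadratic variation, so $X^x_\infty\in\{0,1\}$. In particular, $g(X^x_\infty)=0$ and $\E[g(X^x_u)]\to0$ as $u\to\infty$.

The local martingale $g(X^x_u)-\int_0^u\cL g(X^x_r)\,dr$ is bounded on bounded time intervals. Optional sampling and monotone convergence give, for every stopping time $\tau$,
\begin{equation}\label{eq:dynkin}
\E[g(X^x_\tau)]=g(x)+\E\left[\int_0^\tau\cL g(X^x_u)\,du\right].
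\end{equation}
Consequently,
\begin{equation}\label{eq:lagrange}
W(t,x)=\inf_{\tau\le T-t}\E\left[\int_0^\tau H(t+u,X^x_u)\,du\right].
\end{equation}

Let $\rho$ be the exit time of $X^x$ from an interval $J$ with closure in $(0,1)$, and put $e_J:=|J|^2/\inf_J\sigma^2$. It\^o's isometry and then the Markov property give
\begin{equation}\label{eq:exit}
\E[\rho]\le e_J,\qquad \E[\rho^2]=2\,\E\left[\int_0^\rho(\rho-u)\,du\right]\le2e_J^2.
\end{equation}

Beyond stochastic calculus, we use three classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $T<\infty$ and $V$ is continuous, then $V(t+u,X^x_u)+\int_0^uc(t+r)\,dr$, $u\le T-t$, is a submartingale, and it is a martingale when stopped at $\tau^*(t,x)$ \cite[Theorem 2.4 and Corollary 2.9]{PS}.
\item\label{F2} On a compact rectangle in $\cS$, prescribe continuous data on the terminal side and the two lateral sides. Then $(\partial_t+\cL)v=-c$ has a solution that is $C^{1,2}$ inside the rectangle and attains these data continuously \cite[Chapter 3, Section 4]{Fr}.
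\item\label{F3} Let $p(r,z):=(2\pi r)^{-1/2}e^{-z^2/(2r)}$. For a finite signed measure $\nu$ on $\mathbb{R}^2$, the potential $v(t,l)=\int_{\{s>t\}}p(s-t,l-z)\,\nu(ds,dz)$ solves $(\partial_t+\frac12\partial_{ll})v=-\nu$ in distributions. Distributional solutions of $(\partial_t+\frac12\partial_{ll})v=0$ on an open set are smooth \cite[Sections 3.3 and 4.4]{Hor}.
\end{enumerate}

\subsection{Preliminary analysis}

Continuity of the value function can be read off from \eqref{eq:V}.

\begin{lemma}\label{lem:cont}
The map $t\mapsto e^{Kt}V(t,x)$ is nondecreasing. With $K_1:=K\|g\|_\infty+\Lambda$,
\[
|V(s,y)-V(t,x)|\le K_1|s-t|+g(|y-x|)
\]
for all finite $s,t\le T$ and $x,y\in(0,1)$. In particular, $\cC$ is open.
\end{lemma}

\begin{proof}
Concavity makes $g$ subadditive, so by symmetry $|g(y)-g(x)|\le g(y-x)$ for $x\le y$. For any $\tau$, Jensen's inequality then gives
\[
\E|g(X^y_\tau)-g(X^x_\tau)|\le\E[g(X^y_\tau-X^x_\tau)]\le g(y-x).
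\]
This proves the spatial bound.

Now let $h:=s-t>0$, so that $e^{-Kh}\le c(s+u)/c(t+u)\le e^{Kh}$. A stopping time allowed at time $s$ is allowed at time $t$, whence $V(t,x)\le e^{Kh}V(s,x)$. Conversely, if $\tau$ is allowed at time $t$, then $\tau\wedge(T-s)$ is allowed at time $s$. By \eqref{eq:dynkin}, this truncation raises the expected terminal cost by at most $\Lambda h$, so $V(s,x)\le e^{Kh}V(t,x)+\Lambda h$. Thus $|V(s,x)-V(t,x)|\le(e^{Kh}-1)\|g\|_\infty+\Lambda h$. Summing over finer and finer partitions of $[t,s]$ gives the temporal bound.
\end{proof}

The next lemma is the only place where we approximate the infinite horizon by finite ones.

\begin{lemma}\label{lem:dpp}
For every stopping time $\rho\le T-t$ with finite mean,
\begin{equation}\label{eq:dpp}
W(t,x)\le\E\left[\int_0^\rho H(t+u,X^x_u)\,du+W(t+\rho,X^x_\rho)\right],
\end{equation}
with equality if $\rho\le\tau^*(t,x)$. The time $\tau^*(t,x)$ is optimal. Moreover, $V\in C^{1,2}(\cC)$, and
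\begin{equation}\label{eq:pde}
(\partial_t+\cL)V=-c,\qquad(\partial_t+\cL)W=-H\qquad\text{in }\cC.
\end{equation}
\end{lemma}

\begin{proof}
As $H$ and $W$ are bounded, it suffices to prove the first claim for bounded $\rho$. For $T<\infty$ it follows from \ref{F1} and \eqref{eq:dynkin}.

Let $T=\infty$, and mark the objects for horizon $n>t$ with a subscript. Truncating stopping times at $n-t$ gives $0\le V_n(t,x)-V(t,x)\le\E[g(X^x_{n-t})]$. Hence $V_n\searrow V$, and the open sets $\cC_n$ increase to $\cC$. A compact piece of a path in $\cC$ lies in some $\cC_n$, so $\tau_n^*\nearrow\tau^*$. Letting $n\to\infty$ yields \eqref{eq:dpp}, with equality for each time $\rho\wedge\tau^*_j$. If $\rho\le\tau^*$, we then let $j\to\infty$ and use the continuity of $W$.

For either horizon, the equality case and \eqref{eq:dynkin} give
\[
V(t,x)=\E\left[\int_0^{\tau^*\wedge n}c(t+u)\,du+V\big(t+(\tau^*\wedge n),X^x_{\tau^*\wedge n}\big)\right].
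\]
The last term converges boundedly to $g(X^x_{\tau^*})$. On $\{\tau^*=\infty\}$ this is because $0\le V\le g$ and $g(X^x_\infty)=0$. Hence $\tau^*$ is optimal.

Finally, apply \ref{F2} on a rectangle in $\cC$ with data $V$. It\^o's formula and the equality in \eqref{eq:dpp} at the exit time from the rectangle show that the solution coincides with $V$.
\end{proof}

\section{Main Results}\label{sec:main}

The statements below are Theorems 4.1, 4.2, and 4.5 and Corollaries 4.3 and 4.4 of \cite{CE}, here under Assumption \ref{asmp} alone. Each holds for every $T\le\infty$. Put
\[
\gamma(t):=\sup\{x\in(0,1):H(t,x)<0\}.
\]
The first theorem shows in passing that $\gamma(t)<1$, so $\gamma(t)$ is the unique zero of $H(t,\cdot)$ in $(1/2,1)$.

\begin{theorem}[Structure of the continuation region]\label{thm:structure}
There is a locally Lipschitz function $b:[0,T)\to(1/2,1)$ with $\gamma<b<1$ such that
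\begin{equation}\label{eq:structure}
\cC=\{(t,x)\in\cS:1-b(t)<x<b(t)\}.
\end{equation}
The infimum in \eqref{eq:V} is attained by
\[
\tau^*(t,x)=\inf\{u\in[0,T-t):X^x_u\notin(1-b(t+u),b(t+u))\}\wedge(T-t).
\]
\end{theorem}

Thus the boundary $\partial\cD$, taken relative to $\cS$, consists of the graphs of $b$ and $1-b$. Both first derivatives of $V$ are continuous across it, while the second spatial derivative jumps.

\begin{theorem}[Regularity and smooth fit]\label{thm:smooth}
We have $V\in C^1(\cS)\cap C^{1,2}(\cS\setminus\partial\cD)$.
\end{theorem}

\begin{corollary}\label{cor:jump}
The derivative $\partial_{xx}V$ equals $-2(c+\partial_tV)/\sigma^2$ in $\cC$ and $g''$ in the interior of $\cD$. It has a jump at every point of $\partial\cD$.
\end{corollary}

The boundary is in fact more regular than Theorem \ref{thm:structure} asserts.

\begin{corollary}\label{cor:c1}
The function $b$ belongs to $C^1([0,T))$.
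\end{corollary}

For a continuous $\beta:[0,T)\to(1/2,1)$, let $\cC^\beta:=\{(t,x)\in\cS:1-\beta(t)<x<\beta(t)\}$.

\begin{theorem}[Free-boundary integral equation]\label{thm:integral}
Among continuous functions $\beta$ on $[0,T)$ with $\gamma<\beta<1$, the boundary $b$ is the unique one that satisfies
\begin{equation}\label{eq:integral}
\begin{aligned}
g(x)=\E\bigg[g(X^x_{T-t})&+\int_0^{T-t}c(t+u)\ind{(t+u,X^x_u)\in\cC^\beta}\,du\\
&-\int_0^{T-t}\cL g(X^x_u)\ind{(t+u,X^x_u)\notin\cC^\beta}\,du\bigg]
\end{aligned}
\end{equation}
for all $t<T$ and $x\in\{\beta(t),1-\beta(t)\}$. When $T=\infty$, the term $g(X^x_{T-t})$ is zero.
\end{theorem}

\section{Structure and Regularity}\label{sec:regularity}

We begin with three estimates for $W$. We then locate the boundary, and finish with smooth fit and the differentiability of $b$.

\subsection{Properties of the value function}

Take two points $(t,x)$ and $(s,y)$ in $\cS$ and a bounded stopping time $\theta\le\tau^*(s,y)\wedge(T-t)$. Using \eqref{eq:dpp} as an equality at $(s,y)$ and as an inequality at $(t,x)$, we get
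\begin{equation}\label{eq:compare}
W(s,y)-W(t,x)\ge\E\left[\int_0^\theta\big(H(s+u,X^y_u)-H(t+u,X^x_u)\big)\,du+\Delta\right],
\end{equation}
where
\[
\Delta:=W(s+\theta,X^y_\theta)-W(t+\theta,X^x_\theta).
\]
On $\{\theta=\tau^*(s,y)\}$ the first term of $\Delta$ vanishes, so $\Delta\ge0$ there. We use \eqref{eq:compare} twice.

\begin{lemma}\label{lem:mono}
For each $t<T$, the function $W(t,\cdot)$ is symmetric about $1/2$ and nondecreasing on $[1/2,1)$.
\end{lemma}

\begin{proof}
The process $1-X^x$ solves \eqref{eq:sde} from $1-x$ with $-B$ in place of $B$, which gives the symmetry.

Let $1/2\le x<y$ and $\zeta:=\inf\{u\ge0:X^x_u+X^y_u=1\}$. Apply \eqref{eq:compare} with $s=t$ and $\theta=\tau^*(t,y)\wedge\zeta\wedge n$. Up to $\zeta$ we have $1-X^y\le X^x\le X^y$, so the integrand is nonnegative by Assumption \ref{asmp}(iv). On $\{\theta=\zeta\}$ we have $\Delta=0$ by symmetry, and on $\{\theta=n\}$ we have $\Delta\ge-g(X^y_n)$. Hence $W(t,y)-W(t,x)\ge-\E[g(X^y_n)]$, and the right-hand side tends to $0$.
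\end{proof}

The second application is the central estimate of the paper.

\begin{proposition}[Cone of monotonicity]\label{prop:cone}
Every $(t_0,x_0)\in\cS$ with $x_0>1/2$ has a neighborhood $\cN$ and a constant $M>0$ such that
\[
W(s,y)\ge W(t,x)\qquad\text{for all }(t,x),(s,y)\in\cN\text{ with }y-x\ge M|s-t|.
\]
\end{proposition}

\begin{proof}
Choose a small $\eta\in(0,1/2)$ with $t_0+2\eta<T$ and $J:=[x_0-2\eta,x_0+2\eta]\subset(1/2,1)$, and let $\cN:=(t_0-\eta,t_0+\eta)\times(x_0-\eta,x_0+\eta)$. Put $\kappa:=\min_J(\cL g)'>0$, and let $\lambda$ bound $\sigma$ and $|\sigma'|$ on $J$.

For $(t,x),(s,y)\in\cN$ with $x<y$, define
\[
R_u:=\frac{X^y_u-X^x_u}{y-x},\qquad Z_u:=u+(X^x_u-x)^2+(X^y_u-y)^2+(R_u-1)^2.
\]
Let $\rho:=\inf\{u\ge0:Z_u=\eta^2\}$ and $\theta:=\rho\wedge\tau^*(s,y)$. Then $\rho\le\eta^2<T-t$. Up to time $\rho$, both $X^x$ and $X^y$ stay in $J$, and $1/2\le R\le2$. During this time the martingales $X^x$, $X^y$, and $R$ have volatilities bounded by $\lambda$, $\lambda$, and $2\lambda$. It\^o's isometry therefore gives
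\begin{equation}\label{eq:cheb}
\PP(\theta=\rho)\le\eta^{-2}\,\E[Z_\theta]\le C\,\E[\theta],\qquad C:=\eta^{-2}(1+6\lambda^2).
\end{equation}

The integrand in \eqref{eq:compare} is at least $\frac\kappa2(y-x)-K\Lambda|s-t|$. On $\{\theta<\rho\}$ we have $\Delta\ge0$. On $\{\theta=\rho\}$, Lemmas \ref{lem:cont} and \ref{lem:mono} give $\Delta\ge-K_1|s-t|$. With \eqref{eq:cheb}, we arrive at
\[
W(s,y)-W(t,x)\ge\Big(\frac\kappa2(y-x)-(K\Lambda+K_1C)|s-t|\Big)\E[\theta].
\]
The claim follows with $M:=2(K\Lambda+K_1C)/\kappa$, the case $x=y$ being trivial.
\end{proof}

Smooth fit in space needs no information about the boundary.

\begin{lemma}\label{lem:c11}
The derivative $\partial_xW$ exists and is continuous on $\cS$. It is locally Lipschitz in $x$, uniformly in $t$, and it vanishes on $\cD$.
\end{lemma}

\begin{proof}
If $T<\infty$, set $W(s,\cdot):=0$ for $s>T$, which keeps $W$ Lipschitz in time with constant $K_1$. Let $J\subset(0,1)$ be a compact interval, let $[x-r,x+r]\subset J$, and let $\rho$ be the exit time of $X^x$ from $(x-r,x+r)$. Write $Y_u:=W(t+u,X^x_u)$ and $\tau^*:=\tau^*(t,x)$. Since $Y\le0$, and $Y_{\tau^*}=0$ when $\tau^*$ is finite,
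\[
Y_{\rho\wedge(T-t)}=Y_\rho\le Y_{\rho\wedge\tau^*}.
\]
Applying \eqref{eq:dpp} at $\rho\wedge(T-t)$ and at $\rho\wedge\tau^*$ gives $|\E[Y_\rho]-W(t,x)|\le\Lambda\E[\rho]$. Moreover, $|Y_\rho-W(t,X^x_\rho)|\le K_1\rho$, and $X^x_\rho=x\pm r$ with equal probabilities. By \eqref{eq:exit},
\[
|W(t,x+r)+W(t,x-r)-2W(t,x)|\le2(\Lambda+K_1)\E[\rho]\le C_Jr^2,
\]
where $C_J$ does not depend on $t$, $x$, or $r$.

The two functions $x\mapsto C_Jx^2/2\pm W(t,x)$ are thus continuous and midpoint convex on $J$, hence convex. It follows that $W(t,\cdot)$ has a $C_J$-Lipschitz derivative inside $J$. The spatial difference quotients of $W$ are continuous in $(t,x)$ and converge locally uniformly, so $\partial_xW$ is continuous. It vanishes on $\cD$ because $W$ attains its maximum there.
\end{proof}

\subsection{Properties of the optimal stopping boundary}

It is never optimal to stop where $H<0$. A lopsided exit rule shows that the same is true where $H=0$.

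\begin{lemma}\label{lem:H}
If $(t,x)\in\cS$ and $H(t,x)\le0$, then $(t,x)\in\cC$.
\end{lemma}

\begin{proof}
By symmetry we may take $x\ge1/2$. Let $\rho$ be the exit time of $X^x$ from $(x-2r,x+r)$, so that $\E[\rho^2]=O(r^4)$ as $r\to0$ by \eqref{eq:exit}. Use $\rho\wedge(T-t)$ in \eqref{eq:lagrange}. Freezing the time argument of $H$ at $t$ changes the integral by at most $K\Lambda\rho^2$. If $T<\infty$, removing the truncation changes it by at most $\Lambda\rho^2/(T-t)$. Taking $G\in C^3((0,1))$ with $\cL G=H(t,\cdot)$, we obtain
\begin{align*}
W(t,x)&\le\E\left[\int_0^\rho\cL G(X^x_u)\,du\right]+O(r^4)\\
&=\tfrac13G(x-2r)+\tfrac23G(x+r)-G(x)+O(r^4)\\
&=G''(x)r^2-\tfrac13G'''(x)r^3+o(r^3).
\end{align*}
If $H(t,x)<0$, then $G''(x)<0$. If $H(t,x)=0$, then $x>1/2$, $G''(x)=0$, and $G'''(x)=2(\cL g)'(x)/\sigma^2(x)>0$. In both cases the bound is negative for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
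The set $\cC$ is open, and it contains $(t,1/2)$ for every $t<T$ by Lemma \ref{lem:H}. Lemma \ref{lem:mono} therefore gives \eqref{eq:structure} for a lower semicontinuous $b$ with values in $(1/2,1]$. Optimality of $\tau^*$ is part of Lemma \ref{lem:dpp}.

Suppose that $b(t)=1$ for some $t$. Since $e^{Kt}V$ is nondecreasing in time, $\partial_tV\ge-KV\ge-Kg$ in $\cC$. By \eqref{eq:pde},
\[
\tfrac12\sigma^2(x)\,\partial_{xx}V(t,x)\le-c(t)+Kg(x)\le-\tfrac12c(t)
\]
for all $x$ close to $1$. Integrating twice and using \eqref{eq:feller} gives $V(t,x)\to-\infty$ as $x\to1$, although $V\ge0$. Hence $b(t)<1$. Now $(t,b(t))\in\cD$, so Lemma \ref{lem:H} yields
\begin{equation}\label{eq:nondeg}
H(t,b(t))>0,
\end{equation}
and therefore $\gamma(t)<b(t)$.

Finally, apply Proposition \ref{prop:cone} at $(t_0,b(t_0))$. If $(t,b(t))$ and $(s,b(t)+M|s-t|)$ both lie in $\cN$, then $W$ vanishes at the second point, and so
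\begin{equation}\label{eq:lip}
b(s)\le b(t)+M|s-t|.
\end{equation}
Taking $t=t_0$ shows that $b$ is upper semicontinuous, hence continuous, at $t_0$. Thus \eqref{eq:lip} applies to all $s$ and $t$ near $t_0$, and $b$ is locally Lipschitz.
\end{proof}

\subsection{Regularity and the smooth fit}

The cone transfers smooth fit from space to time.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The function $W$ is $C^{1,2}$ in $\cC$ and vanishes on $\cD$. In view of Lemma \ref{lem:c11} and symmetry, it remains to show that $\partial_tW$ exists and is continuous at each point $(t_0,x_0)$ with $x_0=b(t_0)$. By Proposition \ref{prop:cone} and $\partial_xW(t_0,x_0)=0$,
\[
0\ge W(s,x_0)\ge W(t_0,x_0-M|s-t_0|)=o(|s-t_0|),
\]
so $\partial_tW(t_0,x_0)=0$. Thus $\partial_tW$ vanishes on all of $\cD$. In $\cC\cap\cN$, differentiating along the directions $(\pm1,M)$ gives $|\partial_tW|\le M\,\partial_xW$. The right-hand side tends to $0$ at $(t_0,x_0)$ by Lemma \ref{lem:c11}.
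\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jump}]
The two formulas follow from \eqref{eq:pde} and the definition of $\cD$. As a point of $\partial\cD$ is approached from $\cC$, we have $\partial_tW\to0$. Hence $\partial_{xx}V-g''=-2(H+\partial_tW)/\sigma^2$ has a strictly negative limit, by \eqref{eq:nondeg} and symmetry.
\end{proof}

To differentiate the boundary, we write the time derivative of the value function as a heat potential whose density on the boundary is a positive multiple of $b'$. That the time derivative vanishes on one side of the boundary then forces this density to be continuous.

\begin{proof}[Proof of Corollary \ref{cor:c1}]
\emph{Step 1: reduction to the heat operator.} Use the coordinate $l=\Psi(x):=\int_{1/2}^xdz/\sigma(z)$, and set
\[
w(t,l):=\frac{W(t,x)}{\sqrt{\sigma(x)}},\qquad F(t,l):=\frac{H(t,x)}{\sqrt{\sigma(x)}},\qquad q(l):=\frac{(\cL\sqrt\sigma)(x)}{\sqrt{\sigma(x)}},\qquad a(t):=\Psi(b(t)).
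\]
The chain rule gives $\cL W=\sqrt\sigma\,(\frac12\partial_{ll}w+qw)$, and $q$ is continuous. Fix $t_0<T$. Take a small rectangle $Q=(t_1,t_2)\times(l_1,l_2)$ around $(t_0,a(t_0))$, with $0<l_1<a(t)<l_2$ on $[t_1,t_2]$, and let $M_1$ be a Lipschitz constant for $a$ on this interval.

By Theorem \ref{thm:smooth} and Lemma \ref{lem:c11}, $w$ is $C^1$ and $\partial_lw$ is Lipschitz in $l$ on $Q$. Hence \eqref{eq:pde} gives
\[
(\partial_t+\tfrac12\partial_{ll})w=-qw-F\ind{l<a(t)}
\]
in distributions on $Q$. Since $a$ is Lipschitz, the time derivative of $\ind{l<a(t)}$ is the measure $a'(t)\,\delta_{a(t)}(dl)\,dt$. The continuous function $v:=\partial_tw$ therefore satisfies
\[
(\partial_t+\tfrac12\partial_{ll})v=-f-m(t)\,\delta_{a(t)}(dl)\,dt,
\]
where
\[
f:=qv+\partial_tF\,\ind{l<a(t)},\qquad m(t):=F(t,a(t))\,a'(t)
\]
are bounded and measurable. By \ref{F3}, on $Q$ we can write
\begin{equation}\label{eq:potential}
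v(t,l)=\int_t^{t_2}p(s-t,l-a(s))\,m(s)\,ds+\Phi(t,l),
\end{equation}
where $\Phi$ is the potential of $f\one_Q$ plus a smooth function. The kernels $p$ and $\partial_zp$ are integrable on $(0,t_2-t_1)\times\mathbb{R}$, and the convolution of an integrable function with a bounded one is continuous. Thus $\Phi$ and $\partial_l\Phi$ are continuous on $Q$. The integral in \eqref{eq:potential} is continuous too, since $p(r,z)\le r^{-1/2}$. Hence \eqref{eq:potential} holds at every point of $Q$.

\emph{Step 2: approaching the boundary from the stopping region.} Let
\[
k(r,z):=-\partial_zp(r,z)=\frac{z}{\sqrt{2\pi r^3}}\,e^{-z^2/(2r)},
\]
and note that $k(r,0)=0$ and $|\partial_zk(r,z)|\le r^{-3/2}$. We have $v=0$ for $l>a(t)$. Differentiating \eqref{eq:potential} in $l$ at $l=a(t)+\varepsilon$, for small $\varepsilon>0$, gives
\begin{align*}
\partial_l\Phi(t,a(t)+\varepsilon)&=\int_t^{t_2}k(s-t,\varepsilon)\,m(s)\,ds\\
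&\quad+\int_t^{t_2}\big[k(s-t,\varepsilon+a(t)-a(s))-k(s-t,\varepsilon)\big]m(s)\,ds.
\end{align*}
Now let $\varepsilon\searrow0$. The functions $k(r,\varepsilon)=\varepsilon^{-2}k(r/\varepsilon^2,1)$ are probability densities in $r>0$ and form an approximate identity. So the first integral converges to $m$ in $L^1(t_1,t_2)$. In the second, the bracket is bounded by $M_1(s-t)^{-1/2}$, and dominated convergence applies. For almost every $t\in(t_1,t_2)$, we get
\begin{equation}\label{eq:volterra}
m(t)=\partial_l\Phi(t,a(t))-\int_t^{t_2}k(s-t,a(t)-a(s))\,m(s)\,ds.
\end{equation}

The right-hand side of \eqref{eq:volterra} is continuous in $t$. Indeed, the part of the integral over $s>t+\delta$ is continuous, and the rest is at most $2M_1\|m\|_\infty\sqrt\delta$ in absolute value. Since $F(t,a(t))$ is continuous and positive by \eqref{eq:nondeg}, $a'$ agrees almost everywhere with a continuous function. As $a$ is Lipschitz, it is $C^1$ near $t_0$, and so is $b=\Psi^{-1}\circ a$.
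\end{proof}

\section{Free-Boundary Integral Equation}\label{sec:integral}

For a continuous $\beta:[0,T)\to(1/2,1)$, put $H^\beta:=H\one_{\cC^\beta}$ and
\[
U^\beta(t,x):=\E\left[\int_0^{T-t}H^\beta(t+u,X^x_u)\,du\right].
\]
Since $H^\beta\ge\cL g$, formula \eqref{eq:dynkin} shows that $U^\beta(t,x)$ is well defined in $[-g(x),\infty]$. It also shows that the right-hand side of \eqref{eq:integral} equals $g(x)+U^\beta(t,x)$. The integral equation thus says that $U^\beta$ vanishes on the graphs of $\beta$ and $1-\beta$.

\begin{proof}[Proof of Theorem \ref{thm:integral}]
We first show that $W=U^b$. Mollify $W$ in $(t,x)$. By Theorem \ref{thm:smooth} and Lemma \ref{lem:c11}, the mollified functions and their first derivatives converge locally uniformly. Their second spatial derivatives are locally uniformly bounded and converge off $\partial\cD$. The process $(t+u,X^x_u)$ spends zero time in $\partial\cD$, by the occupation times formula for the semimartingales $X^x_u\pm b(t+u)$. We may therefore pass to the limit in It\^o's formula, stopped on leaving compact sets. By \eqref{eq:pde}, it follows that
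\[
W(t+r,X^x_r)+\int_0^rH^b(t+u,X^x_u)\,du,\qquad r<T-t,
\]
is a local martingale. It is bounded on bounded time intervals, so its mean is $W(t,x)$.

Let $r\nearrow T-t$. The first term tends to $0$ in $L^1$, being bounded in absolute value by $K_1(T-t-r)$ if $T<\infty$ and by $g(X^x_r)$ if $T=\infty$. In the integral, the contributions of $c$ and $\cL g$ converge monotonically, the latter to an integrable limit. Hence $W=U^b$. Since $W$ vanishes on $\partial\cD$, the function $b$ solves \eqref{eq:integral}.

For uniqueness, let $\beta$ be a continuous solution with $\gamma<\beta<1$. For every stopping time $\rho\le T-t$, the strong Markov property gives
\begin{equation}\label{eq:markov}
U^\beta(t,x)=\E\left[\int_0^\rho H^\beta(t+u,X^x_u)\,du+\ind{\rho<T-t}U^\beta(t+\rho,X^x_\rho)\right].
\end{equation}
Let $\rho$ be the first hitting time of the graphs of $\beta$ and $1-\beta$, capped at $T-t$. Then the last term vanishes. So $U^\beta(t,x)$ equals $0$ outside $\cC^\beta$, and equals $\E[\int_0^\rho H(t+u,X^x_u)\,du]$ inside $\cC^\beta$. In both cases \eqref{eq:lagrange} gives
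\begin{equation}\label{eq:UW}
U^\beta\ge W\qquad\text{on }\cS.
\end{equation}

Suppose that $\beta(t)>b(t)$ for some $t$. Apply \eqref{eq:markov} at $x=\beta(t)$, with $\rho$ the first hitting time of the graph of $b$, capped at $T-t$. The left-hand side is zero. The last term is nonnegative by \eqref{eq:UW}, and the integrand is nonnegative because $b>\gamma$. Choose $z$ and $\delta\in(0,T-t)$ with $b<z<\beta$ on $[t,t+\delta]$. Within a compact subinterval of $(0,1)$, the process $X^x$ is a Brownian motion run on a clock whose rate is bounded below. Hence it reaches $z$ before time $\delta$ with positive probability. On this event the first visit to $z$ precedes $\rho$, and the integrand is positive around that time. The right-hand side of \eqref{eq:markov} is therefore positive, a contradiction.

Thus $\beta\le b$, and \eqref{eq:UW} becomes
\[
0\ge U^b(t,x)-U^\beta(t,x)=\E\left[\int_0^{T-t}\big(H\one_{\cC\setminus\cC^\beta}\big)(t+u,X^x_u)\,du\right].
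\]
Since $\beta>\gamma$, we have $H>0$ on $\cC\setminus\cC^\beta$. If there were a point with $\beta(t)<x<b(t)$, continuity of the paths would make the expectation positive. Hence $\beta=b$.
\end{proof}

\section{An Example}\label{sec:example}

Assumption B(iii) of \cite{CE} requires that $g'$ be bounded or that $c$ be bounded away from zero. Both conditions fail in the following natural problem.

\begin{example}
Consider the sequential-inference win-martingale
\[
d\Pi_s=\frac{\Pi_s(1-\Pi_s)}{\sqrt{1-s}}\,d\widetilde B_s,\qquad s\in[0,1),
\]
where $\widetilde B$ is a Brownian motion. Suppose that observation costs $c_0\in(0,1/8)$ per unit of calendar time, and that the final forecast is scored by cross-entropy. The substitution $s=1-e^{-t}$ leads to \eqref{eq:V} with $T=\infty$ and
\[
\sigma(x)=x(1-x),\qquad c(t)=c_0e^{-t},\qquad g(x)=-x\log x-(1-x)\log(1-x).
\]
Here $g'$ is unbounded and $\inf c=0$. On the other hand, $\cL g(x)=-x(1-x)/2$, so Assumption \ref{asmp} holds with $K=1$ and $\Lambda=1/8$. All the results of Section \ref{sec:main} apply.
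\end{example}

\section{Conclusion}\label{sec:conclusion}

We have derived the main results of \cite{CE} from dynamic programming with a few explicit stopping times, followed by one heat-kernel computation. The step that removes most of the machinery is \eqref{eq:cheb}, which makes the error from localization proportional to the same expected time as the gain from a spatial shift.

The longer route in \cite{CE} yields additional information that we have not pursued, namely concavity of the value function, stochastic formulas for its derivatives, and the solution of the asymmetric problem with constant running cost. None of these is needed for the statements in Section \ref{sec:main}.

\end{document}
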